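\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\bf Z}}
\newcommand{\T}{{\bf T}}
\newcommand{\C}{{\bf C}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Hs}{\mathcal H}
\newcommand{\N}{\mathcal N}
\newcommand{\Sc}{\mathcal C}
\newcommand{\Ho}{\mathcal O}
\newcommand{\jn}{\langle n\rangle}

\title[Inverse scattering on the lattice]{Inverse scattering for discrete Schr\"odinger operators with polynomially decaying potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the scattering operator of a discrete Schr\"odinger operator on $\Z^d$, $d\ge2$, determines every real potential which is $O(|n|^{-\rho})$ with $\rho>2$. For $d\ge3$, the S-matrix at the centre of the spectrum is enough. For $d=2$, any sequence of energies tending to the centre is enough. For $d\ge3$, we also show that an exponentially decaying potential is determined by the S-matrix at any one energy which is neither a threshold nor an eigenvalue.
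\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the inverse scattering problem for $H=H_0+V$ on $\Z^d$, $d\ge2$, where $H_0$ is the discrete Laplacian with spectrum $[0,d]$ and the real potential $V$ may have infinite support. We have two results. The main one is that the scattering operator determines $V$ in the class
$$
|V(n)|\le C(1+|n|)^{-\rho},\qquad \rho>2 .
$$
There is no smallness or regularity assumption, and the exponent does not depend on $d$. If $d\ge3$, we use only the S-matrix $\mathcal S(\lambda)$ at the single energy $\lambda=d/2$ (Theorem \ref{main}). If $d=2$, we use a sequence of energies tending to $d/2$ (Theorem \ref{main2}). The second result is that, for $d\ge3$, a potential decaying at an arbitrary exponential rate is determined by $\mathcal S(\lambda)$ at any one $\lambda\in(0,d)\setminus\Z$ which is not an eigenvalue (Theorem \ref{mainexp}).

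For finitely supported $V$, Isozaki--Korotyaev \cite{IK} recovered the potential from the S-matrix at all energies (see also Eskina \cite{Es}). Isozaki--Morioka \cite{IM} needed only one energy, taken in a range where the Fermi surface is convex. Finite perturbations of other lattices are treated in \cite{AIM}, \cite{BEILL}. To our knowledge, the earlier uniqueness theorems for $d\ge2$ all assume finite support. Their proofs start from the edge of the support, or from the boundary of a domain containing it. For potentials of symbol type, Nakamura \cite{Na} computed the principal symbol of $\mathcal S(\lambda)$.

In the continuous model, polynomially decaying potentials are recovered by Faddeev's high-energy limit \cite{Fa56}, which is not available for a bounded operator. One energy suffices for exponentially decaying potentials when $d\ge3$ (Novikov \cite{No}, Eskin--Ralston \cite{ER}, Uhlmann--Vasy \cite{UV}), and Theorem \ref{mainexp} is the lattice version of this fact. In the plane, on the other hand, there are Schwartz potentials which are invisible at a given energy (Grinevich--Novikov \cite{GN}).

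At the energy $d/2$, the free equation has solutions supported on a single hyperplane $n_1+\cdots+n_d=R$, and a Green's function supported in a half-space. These lead to a Volterra-type inequality for the difference of two potentials with the same S-matrix. Solutions vanishing on one side of a diagonal are a familiar tool for finite networks (Curtis--Morrow \cite{CM}; see also \cite{IM}, \cite{DJ}). Our problem is that there is no outermost layer from which to start. We overcome this by an estimate of the Green's function in the Schatten class of order $d-1$, which shows that the difference vanishes near infinity. We prove uniqueness only and give no reconstruction procedure. We do not settle the rest of the short-range scale, $1<\rho\le2$ (see Remark \ref{rem}).

In \S2 we turn the equality of S-matrices into an orthogonality relation. The Green's function is studied in \S3, and the main theorem is proved in \S4 for $d\ge3$ and in \S5 for $d=2$. Exponentially decaying potentials are treated in \S6.

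We write $\jn=(1+|n|^2)^{1/2}$, $|n|_1=\sum|n_j|$, $\one=(1,\dots,1)$ and $s(n)=n\cdot\one$. The symbol $\|\cdot\|$ denotes the $\ell^2$ norm or the operator norm, $\|\cdot\|_q$ the norm of $\ell^q$ or $L^q$, and $\|\cdot\|_{\Sc_q}$ the Schatten norm. We put $\Hs^a=\{f\,;\,\jn^af\in\ell^2(\Z^d)\}$ and $[f,g]=\sum f(n)g(n)$, and $A^t$ is the transpose with respect to this bilinear form. The torus $\T^d={\bf R}^d/(2\pi\Z)^d$ carries the measure $dx$ of total mass one. Finally, $\widetilde f(x)=\sum f(n)e^{-in\cdot x}$, and $m(D)$ is the operator which multiplies $\widetilde f$ by $m$.

\section{S-matrices and an orthogonality relation}

\subsection{The free resolvent}
Let $H_0=h(D)$ with $h(x)=\frac12(d-\sum\cos x_j)$, that is,
$$
(H_0f)(n)=\frac d2f(n)-\frac14\sum_{j=1}^d\{f(n+e_j)+f(n-e_j)\}.
$$
All potentials in this paper satisfy the following condition.

\medskip\noindent
{\bf (A-1)} {\it $V$ is real-valued, and $|V(n)|\le C\jn^{-\rho}$ for some $\rho>2$.}
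\medskip

\noindent
Decreasing $\rho$ if necessary, we fix the exponents
$$
\rho=2+8\eta,\qquad \sigma=1+2\eta,\qquad \alpha=\tfrac12+\eta,\qquad 0<\eta<\tfrac18 .
$$
Then $V$ maps $\Hs^{-\sigma}$ into $\Hs^{\sigma}$. Let $\Lambda=(0,d)$ if $d\ge3$, and $\Lambda=(0,1)\cup(1,2)$ if $d=2$.

\begin{lemma}\label{LAP}
For $\lambda\in\Lambda$, the limit $R_0(\lambda):=(H_0-\lambda-i0)^{-1}$ exists as a compact operator from $\Hs^\sigma$ to $\Hs^{-\sigma}$. It is norm continuous in $\lambda$, and $R_0(\lambda)^t=R_0(\lambda)$.
\end{lemma}

\begin{proof}
This is known (\cite[Theorem 2.6, Lemma 5.5]{IK}; see also \cite{TT}). We recall a short argument which covers the integer energies when $d\ge3$. The kernel of the one-dimensional propagator has modulus $|J_{n-m}(t/2)|$. We have $\sum_kJ_k(t)^2=1$, and $|J_k(t)|\le Ct^{-1/2}$ for $|k|\le t/2$. Hence, between weights $\jn^{-\nu}$ with $1/2<\nu<\sigma/2$, its Hilbert--Schmidt norm is $O(t^{-1/2})$. By interpolation, its norm between weights $\jn^{-\sigma/3}$ is $O(t^{-\sigma/(6\nu)})$. Using three coordinates, we get $\|\jn^{-\sigma}e^{-itH_0}\jn^{-\sigma}\|=O(t^{-\sigma/(2\nu)})$, which is integrable. Thus $\jn^{-\sigma}(H_0-z)^{-1}\jn^{-\sigma}$ is norm continuous up to the real axis.
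\end{proof}

Let $M_\lambda=\{x\,;\,h(x)=\lambda,\ \nabla h(x)\ne0\}$, with the measure defined by $dx=dM_\lambda\,d\lambda$, and let $\mathcal F_0(\lambda)f=\widetilde f|_{M_\lambda}$. Inserting a cut-off $0\le\chi\le1$ which vanishes near the critical points of $h$, and letting $\chi\uparrow1$, we see that
\begin{equation}\label{trace}
\pi\|\mathcal F_0(\lambda)f\|^2_{L^2(M_\lambda)}\le{\rm Im}\,[R_0(\lambda)f,\overline f],\qquad f\in\Hs^\sigma,\quad\lambda\in\Lambda .
\end{equation}

\subsection{Free solutions}
For $\lambda\in(0,d)$, put $\N_0(\lambda)=\{u\in\Hs^{-\sigma}\,;\,H_0u=\lambda u\}$. If $\phi\in C^\infty(\T^d)$ vanishes near the critical points of $h$, the trace theorem shows that
\begin{equation}\label{wave}
w_\lambda(\phi)(n)=\int_{M_\lambda}e^{in\cdot x}\phi(x)\,dM_\lambda
\end{equation}
belongs to $\N_0(\lambda)$ and is continuous in $\lambda$ with values in $\Hs^{-\sigma}$.

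\begin{lemma}\label{dense}
Let $\lambda\in(0,d)$. If $f\in\Hs^\sigma$ and $\widetilde f=0$ on $M_\lambda$, then $[f,u]=0$ for all $u\in\N_0(\lambda)$. Consequently, the waves \eqref{wave} are dense in $\N_0(\lambda)$.
\end{lemma}

\begin{proof}
Let $X$ be the closure, in the Sobolev space $H^\sigma(\T^d)$, of the smooth functions vanishing near $\{h=\lambda\}$. Since $\widetilde u$ is supported in this set and $h$ is even, it suffices to show that $F=\widetilde f\in X$. If $F$ vanishes near the critical points lying on $\{h=\lambda\}$, this is the characterization of $H^\sigma_0$ by the vanishing of the trace, valid for $1/2<\sigma<3/2$ (\cite[Ch.~1, \S11]{LM}).

Let $y$ be such a critical point. Then $\|F\|_{L^2(|x-y|<\delta)}\le C\delta^\sigma$. For $d\ge3$ this follows from $H^\sigma\subset L^{2d/(d-2\sigma)}$. For $d=2$ it follows from $H^\sigma\subset C^{\sigma-1}$ and $F(y)=0$. Take $\chi\in C_0^\infty$ equal to $1$ near $0$. By scaling, $\chi((x-y)/\delta)F$ is bounded in $H^\sigma$ as $\delta\to0$, so it tends weakly to $0$. Since $X$ is weakly closed, $F\in X$. The density follows by duality.
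\end{proof}

\subsection{Scattering matrix}
We call $\lambda\in\Lambda$ {\it regular} for $V$ if $1+R_0(\lambda)V$ is injective, hence invertible, on $\Hs^{-\sigma}$. For such $\lambda$ we put
\begin{equation}\label{Smatrix}
T(\lambda)=V(1+R_0(\lambda)V)^{-1},\qquad
\mathcal S(\lambda)=1-2\pi i\,\mathcal F_0(\lambda)T(\lambda)\mathcal F_0(\lambda)^* .
\end{equation}
Since $V$ is real, \eqref{trace} gives
\begin{equation}\label{flux}
u=-R_0(\lambda)Vu\quad\Longrightarrow\quad\mathcal F_0(\lambda)Vu=0 .
\end{equation}
If $\lambda\notin\Z$, Hardy's inequality then implies $u\in\ell^2$. Therefore every $\lambda\in(0,d)\setminus(\Z\cup\sigma_p(H))$ is regular. By the stationary scattering theory, the wave operators exist and are complete, and \eqref{Smatrix} is the fibre of the scattering operator for almost every $\lambda$ (\cite[Ch.~5]{Ya}; cf.\ \cite[\S3]{IK}).

From now on, $V_1$ and $V_2$ are two potentials, $H_j=H_0+V_j$, and
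$$
W=V_1-V_2,\qquad \N_j(\lambda)=\{u\in\Hs^{-\sigma}\,;\,H_ju=\lambda u\}.
$$

\begin{lemma}\label{orth}
If $\lambda$ is regular for $V_1$ and $V_2$, and $\mathcal S_1(\lambda)=\mathcal S_2(\lambda)$, then
\begin{equation}\label{O}
[Wu_1,u_2]=0\qquad\text{for all }u_1\in\N_1(\lambda),\ u_2\in\N_2(\lambda).
\end{equation}
\end{lemma}

\begin{proof}
Put $u_j^0=(1+R_0V_j)u_j\in\N_0(\lambda)$. Since $R_0^t=R_0$ and $T_2^t=T_2$,
$$
[(T_1-T_2)u_1^0,u_2^0]=[V_1u_1,u_2+R_0V_2u_2]-[u_1+R_0V_1u_1,V_2u_2]=[Wu_1,u_2].
$$
The form of $T_1-T_2$ vanishes on the waves \eqref{wave} by assumption, and hence on $\N_0(\lambda)$ by Lemma \ref{dense}.
\end{proof}

\section{A Green's function supported in a half-space}

In this section and the next, $d\ge3$. We put $p=d-1$ and $1/p+1/p'=1$.

\subsection{Construction}
Let
$$
t(x)=\sum_{k=1}^de^{ix_k}=r(x)e^{i\theta(x)},\qquad r=|t|,
$$
so that $h-d/2=-r(e^{i\theta}+e^{-i\theta})/4$.

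\begin{lemma}\label{r}
(1) For measurable $E\subset\T^{d-1}$, we have $\int_{E\times\T}r^{-1}dx\le C|E|\log(2/|E|)$.

\noindent
(2) The operator $r^{-1/2}(D)\jn^{-\alpha}$ is bounded on $\ell^2$.

\noindent
(3) The integral $\int|t(x)-w|^{-1}dx$ is bounded for $w\in\C$, $|w|\le d$.
\end{lemma}

\begin{proof}
Write $x=(x',x_d)$ and $q_w(x')=|\sum_{k<d}e^{ix_k}-w|^2-1$. Integration over the unit circle gives
$$
\int|t(x)-w|^{-1}dx_d\le C\,l_w(x'),\qquad l_w=1+\big|\log|q_w|\big| .
$$
As $d\ge3$, Jensen's formula in $x_1$ and then in $x_2$ gives $\int\log|q_w|dx'\ge0$. Since $q_w$ is uniformly bounded, (3) follows. As $q_0$ is a non-zero trigonometric polynomial, $e^{\epsilon l_0}$ is integrable for small $\epsilon>0$. Jensen's inequality on $E$ then proves (1).

For (2), write $\widetilde f=\sum_kF_k(x')e^{-ikx_d}$, so that $|\widetilde f|^2\le C\sum\langle k\rangle^{1+\eta}|F_k(x')|^2$. Since $l_0\in L^q$ for all $q<\infty$, the inequalities of H\"older and Sobolev yield
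$$
\int\frac{|\widetilde f|^2}{r}dx\le C\sum_k\langle k\rangle^{1+\eta}\|F_k\|^2_{H^{\eta/2}(\T^{d-1})}\le C\|\jn^\alpha f\|^2.\qedhere
$$
\end{proof}

Let $P_s$ be the multiplication by the characteristic function of the {\it layer} $\{s(n)=s\}$. Since $t(x+\tau\one)=e^{i\tau}t(x)$, the multiplier $r$ preserves the layers, and $e^{-ij\theta}$ takes the layer $s$ to the layer $s+j$. We define
$$
G=\sum_{j\ge1}g_j(D),\qquad
g_j=\begin{cases}4(-1)^{(j+1)/2}r^{-1}e^{-ij\theta},&j\text{ odd},\\0,&j\text{ even}.\end{cases}
$$
Thus $P_sGP_{s'}=g_{s-s'}(D)P_{s'}$ for $s>s'$, and $P_sGP_{s'}=0$ otherwise. The sum telescopes when multiplied by $h-d/2$, so $(H_0-d/2)G=1$. By Lemma \ref{r} (2),
\begin{equation}\label{volt}
\|\jn^{-\alpha}P_sGf\|\le C\sum_{s'<s}\|\jn^\alpha P_{s'}f\| .
\end{equation}
Let $Y$ be the space with norm $\sup_s\|\jn^{-\alpha}P_su\|$. Since $\sigma-\alpha>1/2$ and $|s(n)|\le C\jn$, the operator $G$ maps $\Hs^\sigma$ boundedly into $Y\subset\Hs^{-\sigma}$. The numbers $\|\jn^{2\alpha}P_sV\|_\infty=O(\langle s\rangle^{-1-6\eta})$ are summable. Iterating \eqref{volt}, we therefore get
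\begin{equation}\label{fact}
\|(GV)^k\|_{Y\to Y}\le C^k/k! .
\end{equation}
The transpose $G^t$ is obtained from $G$ by the reflection $n\mapsto-n$. It has the same properties, with the order of the layers reversed.

\begin{lemma}\label{regular}
The energy $d/2$ is regular for every $V$ satisfying (A-1).
\end{lemma}

\begin{proof}
Let $u=-R_0Vu$, where $R_0=R_0(d/2)$. For each $n$, we have $(R_0-G^t)\delta_n\in\N_0(d/2)$. By \eqref{flux} and Lemma \ref{dense}, $Vu$ annihilates these functions, that is, $R_0Vu=GVu$. Hence $u=-GVu\in Y$, and $u=0$ by \eqref{fact}.
\end{proof}

So $\mathcal S(d/2)$ is always defined, even when $d$ is even and $d/2$ is a threshold. For resonances at general interior thresholds, see \cite{NT}.

\begin{lemma}\label{sol}
Let $R\in\Z$. There is a bounded linear map $u^0\mapsto u$ from $\N_0(d/2)$ to $\Hs^{-\sigma}$ such that $(H-d/2)u=0$ and
\begin{equation}\label{LS}
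u=u^0-G1_{\{s\ge R\}}Vu\qquad\text{on }\{s(n)\ge R\}.
\end{equation}
In particular $P_Ru=P_Ru^0$. If $u^0$ vanishes on $\{s(n)<R\}$, so does $u$. With $C$ independent of $R$,
\begin{equation}\label{corr}
\sup_{s\ge R}\|\jn^{-\alpha}P_s(u-u^0)\|\le C\sum_{s\ge R}\|\jn^\alpha P_sVu^0\| .
\end{equation}
\end{lemma}

\begin{proof}
The operator $G_R=G1_{\{s\ge R\}}+G^t1_{\{s<R\}}$ is a right inverse of $H_0-d/2$. Its two terms have ranges supported in $\{s>R\}$ and $\{s<R\}$, respectively. Hence $u=\sum_{k\ge0}(-G_RV)^ku^0$ converges as in \eqref{fact}, and the assertions follow from \eqref{volt} and \eqref{fact}.
\end{proof}

\subsection{Estimates in Schatten classes}
The bound \eqref{volt} has no decay in $s-s'$. We gain some from the oscillation of $e^{-ij\theta}$.

\begin{lemma}\label{key}
For $L\ge2$ and $1\le j\le L$, there is a function $m=m_{j,L}$ on $\T^d$ such that the kernels of $m(D)$ and $g_j(D)$ agree for $|n-n'|_1\le2L$, and
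$$
\|m\|_p\le CL^\eta(L/j)^{1/p'},\qquad \big\||m|^{1/2}(D)\jn^{-\alpha}\big\|\le C .
$$
\end{lemma}

\begin{proof}
Take $\Psi\in C_0^\infty({\bf R}^d)$ with $\Psi(y)=1$ for $|y|_1\le2$. Put $\psi(x)=\sum\Psi(n/L)e^{-in\cdot x}$ and $m=\psi*g_j$. The kernels agree as required, and
$$
|\psi(x)|+L^{-1}|\nabla\psi(x)|\le CL^d(1+L|x|)^{-d-1}.
$$
We have $|m|\le4|\psi|*r^{-1}$. Lemma \ref{r} (2) holds with the same constant for all translates of $r$, and this gives the second estimate.

Put $\tau(x)=(\sum_k\sin^2(x_k-x_1))^{1/2}$. By Lemma \ref{r} (1), for $0<\delta\le1$,
\begin{equation}\label{meas}
\int_{\tau\le C\delta}\frac{dx}r\le C'\delta^{d-2}\log\frac2\delta,\qquad
\int_{|x-y|\le\delta}\frac{dx}r\le C\delta^{d-1}\log\frac2\delta .
\end{equation}
The second of these inequalities implies
\begin{equation}\label{sup}
\big\||\psi|*r^{-1}\big\|_\infty\le CL\log L .
\end{equation}
Choose a smooth partition of unity $\{\zeta_\delta\}$, indexed by the dyadic numbers $\delta\in(1/(2j),1]$, such that $|\nabla\zeta_\delta|\le C/\delta$ and $\tau\le C\delta$ on ${\rm supp}\,\zeta_\delta$. Except for the smallest $\delta$, we also require $\tau\ge\delta/2$ on this support. We claim that
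\begin{equation}\label{two}
\|\psi*(\zeta_\delta g_j)\|_1\le C\delta^{p-1}\log L,\qquad
\|\psi*(\zeta_\delta g_j)\|_\infty\le C\frac{L\log L}{j\delta}.
\end{equation}
The first bound follows from \eqref{meas}. For the smallest $\delta$ we have $j\delta\le1$, and the second follows from \eqref{sup}.

For the other $\delta$, note that on $\{r>0\}$
$$
\nabla\theta=c/r,\qquad c=(c_1,\dots,c_d),\quad c_k=\cos(x_k-\theta).
$$
Since $r=\sum c_k$ and $|\sin(x_k-x_1)|\le|c_k|+|c_1|$, we have $r+\tau\le C|c|$. It follows that $|\nabla c|\le C|c|/r$. The vector field $X=\zeta_\delta\,c/|c|^2$ therefore satisfies
$$
|X|\le C/\delta,\qquad|{\rm div}X|\le C/(\delta r),\qquad
ij\,\zeta_\delta r^{-1}e^{-ij\theta}=e^{-ij\theta}\,{\rm div}X-{\rm div}(e^{-ij\theta}X).
$$
The last identity holds on all of $\T^d$ in the sense of distributions. Indeed, cutting off the set $\{r\le\epsilon\}$ produces an error bounded by $C\delta^{-1}r^{-1}1_{\{r\le2\epsilon\}}$, which tends to $0$ in $L^1$. We convolve the identity with $\psi$, and use \eqref{sup} and $\|\nabla\psi\|_1\le CL$. This proves \eqref{two}.

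By \eqref{two}, $\|\psi*(\zeta_\delta g_j)\|_p\le C(L/j)^{1/p'}\log L$, because the powers of $\delta$ cancel. There are $O(\log L)$ values of $\delta$, and the lemma follows.
\end{proof}

For $L=2,4,8,\dots$, let $Q_L$ be the characteristic function of $\{L/2<|n|_1\le L\}$.

\begin{lemma}\label{schatten}
Let $2\le s'<s\le L$, and let the function $a$ be supported in $\{s(n)=s,\ |n|_1\le L\}$. Then
\begin{align}
\|aGP_{s'}\jn^{-\sigma}\|_{\Sc_p}&\le\frac{CL^\eta}{s'}\Big(\frac L{s-s'}\Big)^{1/p'}\|a\|_p,\label{Sp}\\
\|aGP_{s'}\jn^{-\sigma}\|_{\Sc_{2p}}&\le\frac{CL^\eta}{\sqrt{s'}}\Big(\frac L{s-s'}\Big)^{1/(2p')}\|a\|_{2p}.\label{S2p}
\end{align}
\end{lemma}

\begin{proof}
We use the Kato--Seiler--Simon inequality $\|a\,m(D)\|_{\Sc_q}\le\|a\|_q\|m\|_q$, $q\ge2$, which follows by interpolation between $q=2$ and $q=\infty$ (cf.\ \cite[Theorem 4.1]{Si}). Write $P_{s'}=\sum_MP_{s'}Q_M$, where $M\ge s'$ is dyadic. Put $j=s-s'$, $K=\max(L,M)\le LM/s'$ and $m=m_{j,K}$. Then $aGP_{s'}Q_M=a\,m(D)P_{s'}Q_M$, and
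$$
\|m\|_p\le CL^\eta(L/j)^{1/p'}(M/s')^{\eta+1/p'} .
$$
The $M$-th term is at most $C\|a\|_p\|m\|_pM^{-\sigma}$ in $\Sc_p$. Factoring $m=m_1|m|^{1/2}$ with $|m_1|=|m|^{1/2}$, we see that it is at most $C\|a\|_{2p}\|m\|_p^{1/2}M^{\alpha-\sigma}$ in $\Sc_{2p}$. Since $\eta+1/p'<\sigma$ and $\sigma-\alpha=\sigma/2$, both series in $M$ are dominated by their first terms.
\end{proof}

\section{Inverse scattering at the centre of the spectrum}

We need two families of free solutions. At $x^0=(2\pi k/d)_{k=1}^d$, the function $t$ vanishes and its differential has real rank $2$. So $\{t=0\}$ is a submanifold of codimension $2$ near $x^0$. Fix a probability measure $\mu$ with a smooth, compactly supported density on this piece, and put
$$
(E_R\phi)(n)=1_{\{s(n)=R\}}\int e^{in\cdot x}\phi(x)\,d\mu(x),\qquad\phi\in L^2(\mu).
$$
As $\sigma>1$, the trace theorem gives $\|\jn^{-\sigma}E_R\|\le C$ uniformly in $R$. Moreover $E_R\phi\in\N_0(d/2)$, because
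$$
(2d-4H_0)P_Re^{in\cdot x}=\big(t(x)P_{R-1}+\overline{t(x)}P_{R+1}\big)e^{in\cdot x}.
$$
The second family is
$$
\Phi_Rv=\sum_{k\in\Z}(-1)^ke^{-2ik\theta}(D)v,\qquad v\in P_R\ell^2 .
$$
We have $P_R\Phi_Rv=v$ and $\|P_s\Phi_R\|\le1$, and $\Phi_Rv\in\N_0(d/2)$ by telescoping.

\begin{lemma}\label{layer}
Assume \eqref{O} for $\lambda=d/2$, and put $\beta=1/p'+3\eta$.

\noindent
(1) If $R\in\Z$ and $W=0$ on $\{s(n)>R\}$, then $P_RW=0$.

\noindent
(2) There is a constant $C$ such that, for all $R\ge2$,
$$
\|P_RW\|_p\le CR^{-1-4\eta}\,\big\|1_{\{s>R\}}|n|_1^\beta W\big\|_p .
$$
\end{lemma}

\begin{proof}
Let $U_1\phi\in\N_1(d/2)$ and $U_2v\in\N_2(d/2)$ be the solutions which Lemma \ref{sol} assigns to $E_R\phi$ and $\Phi_Rv$. Put $F_j=1_{\{s\ge R\}}V_jU_j$. Since $U_1\phi$ vanishes on $\{s<R\}$, the relations \eqref{O} and \eqref{LS} give
\begin{equation}\label{id}
WE_R=\sum_{s>R}(\Phi_R-GF_2)^tP_sW\,GF_1 .
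\end{equation}
Both sides map $L^2(\mu)$ to $P_R\ell^2$, and the series converges weakly. For $s(n)=R$, the vector $(WE_R)^*\delta_n$ has norm $|W(n)|$. As $p\ge2$, it follows that
\begin{equation}\label{lower}
\|P_RW\|_p\le\|WE_R\|_{\Sc_p}.
\end{equation}
This proves (1).

Let $R\ge2$ and $f_j(s)=\|\jn^\sigma P_sF_j\|$. The right-hand side of \eqref{corr} is at most $CR^{\alpha+\sigma-\rho}\|\phi\|$ for $U_1\phi$, and at most $CR^{\alpha+1-\rho}\|v\|$ for $U_2v$. Since $\alpha+\sigma-\rho=-1/2-5\eta$, we obtain
\begin{gather*}
f_1(R)\le CR^{-4\eta},\qquad f_1(s)\le C(sR)^{-1/2-5\eta}\quad(s>R),\\
f_2(s)\le Cs^{-1-6\eta}+C(sR)^{-1/2-5\eta}\quad(s\ge R).
\end{gather*}
Therefore
\begin{equation}\label{source}
\sum_{s\ge R}s^{-1/2}f_j(s)\le CR^{-1/2-4\eta},\qquad j=1,2 .
\end{equation}

For dyadic $L$, put $W_L=1_{\{s>R\}}Q_LW$ and $W_{s,L}=P_sW_L$. Note that $W_{s,L}=0$ for $s>L$. By \eqref{Sp}, H\"older's inequality in $s$, and \eqref{source},
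\begin{align*}
\sum_s\|\Phi_R^tW_{s,L}GF_1\|_{\Sc_p}
&\le CL^{\eta+1/p'}\sum_{s'\ge R}\frac{f_1(s')}{s'}\sum_{s'<s\le L}\frac{\|W_{s,L}\|_p}{(s-s')^{1/p'}}\\
&\le CR^{-1-4\eta}L^{\eta+1/p'}\log L\,\|W_L\|_p .
\end{align*}
For the other term, we split $W_{s,L}$ into two factors of modulus $|W_{s,L}|^{1/2}$ and apply \eqref{S2p} to each:
\begin{align*}
&\sum_s\|(GF_2)^tW_{s,L}GF_1\|_{\Sc_p}\\
&\qquad\le CL^{2\eta+1/p'}\sum_{s',s''\ge R}\frac{f_1(s')f_2(s'')}{\sqrt{s's''}}
\sum_{\max(s',s'')<s\le L}\frac{\|W_{s,L}\|_p}{((s-s')(s-s''))^{1/(2p')}}\\
&\qquad\le CR^{-1-8\eta}L^{2\eta+1/p'}\log L\,\|W_L\|_p .
\end{align*}
We sum over $L$, using $\sum_LL^{-\eta}\log L<\infty$. In view of \eqref{id} and \eqref{lower}, this proves (2).
\end{proof}

We come to the main theorem.

\begin{theorem}\label{main}
Let $d\ge3$, and let $V_1,V_2$ satisfy (A-1). If $\mathcal S_1(d/2)=\mathcal S_2(d/2)$, then $V_1=V_2$. In particular, the scattering operator determines the potential.
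\end{theorem}

\begin{proof}
By Lemmas \ref{orth} and \ref{regular}, \eqref{O} holds for $\lambda=d/2$. Since $(\rho-\beta)p=d+5\eta p$, the sum
$$
I(N)=\sum_{|n|_1\ge N}|n|_1^{\beta p}|W(n)|^p
$$
is finite. The conditions (A-1) and \eqref{O} are preserved by the reflections $n_k\mapsto-n_k$. Hence Lemma \ref{layer} (2) applies to each of the $2^d$ hyperplanes $\pm n_1\pm\cdots\pm n_d=R$. These cover $\{|n|_1=R\}$, and the half-spaces beyond them lie in $\{|n|_1>R\}$. Consequently, for $N\ge2$,
$$
I(N)\le C\sum_{R\ge N}R^{(\beta-1-4\eta)p}\,I(N)=C\sum_{R\ge N}R^{-1-\eta p}\,I(N).
$$
For large $N$ this forces $I(N)=0$, so $W$ has finite support. If $W\ne0$, Lemma \ref{layer} (1) with $R=\max\{s(n)\,;\,W(n)\ne0\}$ gives a contradiction.

If the scattering operators coincide, then $[(T_1(\lambda)-T_2(\lambda))w_\lambda(\phi),w_\lambda(\phi')]=0$ for almost every $\lambda$. By Lemmas \ref{LAP} and \ref{regular}, this expression is continuous near $d/2$. Hence $\mathcal S_1(d/2)=\mathcal S_2(d/2)$.
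\end{proof}

\section{The two-dimensional case}

Let $d=2$. The free resolvent diverges at $\lambda=1$, so we obtain \eqref{O} there by a limit. In the coordinates $a=n_1+n_2$, $b=n_1-n_2$, we have
$$
4(1-H_0)u(a,b)=\sum_{\pm,\pm}u(a\pm1,b\pm1).
$$
Let $\gamma(j)=(-1)^{(j-1)/2}$ for odd $j>0$, and $\gamma(j)=0$ otherwise. In this section, $G$ denotes the convolution with $-4\gamma(a)\gamma(b)$. Then $(H_0-1)G=1$. The kernel is bounded and $\sigma>1$, so $G$ maps $\Hs^\sigma\subset\ell^1$ into $\ell^\infty\subset\Hs^{-\sigma}$, and is Hilbert--Schmidt from $\Hs^\sigma$ to $\Hs^{-\sigma}$. Since the kernel is supported in $\{a>0,\ b>0\}$,
\begin{equation}\label{fact2}
\|(GV)^k\|_{\ell^\infty\to\ell^\infty}\le(4\|V\|_1)^k/k! .
\end{equation}
Hence $1+GV$ is invertible on $\Hs^{-\sigma}$.

\begin{lemma}\label{fund}
For $\lambda\ne1$ close to $1$, there is a solution of $(H_0-\lambda)k_\lambda=\delta_0$ such that $|k_\lambda(n)|\le C\jn^\eta$, with $C$ independent of $\lambda$.
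\end{lemma}

\begin{proof}
Let $y$ run over the saddle points $(0,\pi)$ and $(\pi,0)$ of $h$. Take cut-offs $\chi_y$ with disjoint supports, equal to $1$ near $y$, and points $y_\lambda\in M_\lambda$ with $|y_\lambda-y|\le C|\lambda-1|^{1/2}$. Put
$$
k_\lambda(n)=\int\frac{F_n(x)\,dx}{h(x)-\lambda-i0},\qquad F_n(x)=e^{in\cdot x}-\sum_y\chi_y(x)e^{in\cdot y_\lambda}.
$$
This differs from the kernel of $R_0(\lambda)$ by plane waves of energy $\lambda$, so it solves the equation. We have $\|F_n\|_{C^\eta}\le C\jn^\eta$ and $F_n(y_\lambda)=0$.

On a region where $f$ is bounded in $C^3$ and $|\nabla f|$ is bounded below, $(f-i0)^{-1}$ is a uniformly bounded functional on compactly supported $C^\eta$ functions. Thus the region away from the saddle points contributes $O(\jn^\eta)$. Near $y$, we use a smooth partition into a disc of radius $\delta_0\sim|\lambda-1|^{1/2}$, on which $|h-\lambda|\ge|\lambda-1|/2$, and dyadic annuli $|x-y|\sim\delta\ge\delta_0$. The disc contributes $O(\delta_0^\eta\jn^\eta)$. On an annulus, put $x=y+\delta z$. The functions $f=\delta^{-2}(h-\lambda)$ of $z$ satisfy the above conditions uniformly, and $F_n$ has $C^\eta$ norm $O(\delta^\eta\jn^\eta)$ in $z$. The Jacobian cancels the factor $\delta^{-2}$, so the annulus contributes $O(\delta^\eta\jn^\eta)$. Summing over $\delta$ finishes the proof.
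\end{proof}

\begin{lemma}\label{limit}
If \eqref{O} holds for a sequence of energies $\lambda\ne1$ tending to $1$, it holds for $\lambda=1$.
\end{lemma}

\begin{proof}
Let $K_\lambda$ be the convolution with $k_\lambda$. Along a subsequence, $k_\lambda$ converges pointwise. Since $\sigma-\eta>1$, dominated convergence gives $K_\lambda\to K$ in the Hilbert--Schmidt norm from $\Hs^\sigma$ to $\Hs^{-\sigma}$, and $(H_0-1)K=1$. So $G-K$ is compact, with range in $\N_0(1)$.

Let $\Pi_\lambda$ be the orthogonal projection of $\Hs^{-\sigma}$ onto $\N_0(\lambda)$. By Lemma \ref{dense} and the continuity of \eqref{wave}, $\Pi_\lambda w\to w$ for $w\in\N_0(1)$. Hence $G_\lambda=K_\lambda+\Pi_\lambda(G-K)$ is a right inverse of $H_0-\lambda$ which tends to $G$ in norm. If $u\in\N_j(1)$, then $(1+GV_j)u\in\N_0(1)$, and
$$
(1+G_\lambda V_j)^{-1}\Pi_\lambda(1+GV_j)u\in\N_j(\lambda)
$$
tends to $u$ in $\Hs^{-\sigma}$. We can therefore pass to the limit in \eqref{O}.
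\end{proof}

\begin{theorem}\label{main2}
Let $d=2$, and let $V_1,V_2$ satisfy (A-1). If $\mathcal S_1(\lambda)=\mathcal S_2(\lambda)$ for a sequence of energies which are regular for both potentials and tend to $1$, then $V_1=V_2$. In particular, the scattering operator determines the potential.
\end{theorem}

\begin{proof}
By Lemmas \ref{orth} and \ref{limit}, \eqref{O} holds for $\lambda=1$. Fix a lattice point $n^0$ with coordinates $(a_0,b_0)$. The functions
$$
u_1^0=1_{\{a=a_0\}}(-1)^{(b-b_0)/2},\qquad u_2^0=1_{\{b=b_0\}}(-1)^{(a-a_0)/2}
$$
belong to $\N_0(1)$. Put $u_j=(1+GV_j)^{-1}u_j^0\in\N_j(1)$. Let $v_1(a_0)$ be the sum of $|V_1|$ over the line $a=a_0$, and $v_2(b_0)$ the sum of $|V_2|$ over the line $b=b_0$. By \eqref{fact2}, there is a constant $C$ independent of $n^0$ such that
$$
|u_1-u_1^0|\le Cv_1(a_0)1_{\{a>a_0\}},\qquad|u_2-u_2^0|\le Cv_2(b_0)1_{\{b>b_0\}} .
$$
In particular $u_1(n^0)u_2(n^0)=1$. In a sum which vanishes, twice the modulus of any term is at most the sum of all the moduli. So \eqref{O} gives
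$$
2|W(n^0)|\le\sum_n|W(n)|\big(1_{\{a=a_0\}}+Cv_1(a_0)1_{\{a>a_0\}}\big)\big(1_{\{b=b_0\}}+Cv_2(b_0)1_{\{b>b_0\}}\big).
$$
The weights $\omega_j(k)=\exp(3C\sum_{l<k}v_j(l))$ are bounded, and satisfy $C\sum_{l<k}v_j(l)\omega_j(l)\le\omega_j(k)/3$. Multiplying by $\omega_1(a_0)\omega_2(b_0)$ and summing over $n^0$, we get
$$
2\sum_n\omega_1(a)\omega_2(b)|W(n)|\le\frac{16}9\sum_n\omega_1(a)\omega_2(b)|W(n)|<\infty .
$$
Hence $W=0$.
\end{proof}

\begin{remark}\label{rem}
The scattering operator exists for all $\rho>1$, and we do not know whether it determines $V$ when $1<\rho\le2$. For even $d$, our method meets a real obstacle at $\rho=2$. The function $u=(-1)^{n_1+\cdots+n_{d/2}}\jn^{-d}$ satisfies $(H_0-d/2)u=O(\jn^{-2})u$, so $d/2$ can be an eigenvalue. For $d=2$ this example is due to Ganguly--Liu \cite{GL}, who also excluded the eigenvalue for $\rho>2$ by an iteration along a coordinate axis. It is not a counterexample to uniqueness.
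\end{remark}

\section{Exponentially decaying potentials}

In this section $d\ge3$, the energy $\lambda\in(0,d)\setminus\Z$ is not an eigenvalue of $H_1$ or $H_2$, and both potentials satisfy the following condition.

\medskip\noindent
{\bf (A-2)} {\it $V$ is real-valued, and $|V(n)|\le Ce^{-4\kappa|n|}$ for some $\kappa>0$.}
\medskip

We extend \eqref{O}, in small steps, to solutions growing like $e^{\pm bs(n)}$, and then let $b\to\infty$. The first step follows the density argument of \cite{UV}. Division by $h-\lambda$ on the complex Fermi surface is used in the same way in Rellich type theorems (\cite{SV}, \cite{IM14}). The last step uses the exponentially growing solutions of Faddeev \cite{Fa66} and Sylvester--Uhlmann \cite{SU}.

\subsection{Approximation of growing solutions}
Put $E=d-2\lambda$, $\T_b=\T^d+ib\one$, and
$$
\Omega(b,\delta)=\{z\in\C^d/(2\pi\Z)^d\,;\,|{\rm Im}\,z-b\one|<\delta\},\qquad\mathcal M=\{z\,;\,h(z)=\lambda\}.
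$$
Since $\lambda\notin\Z$, we have $\nabla h\ne0$ on $\mathcal M$, so $\mathcal M$ is a complex manifold. For real $x$,
\begin{equation}\label{symb}
2(\lambda-h(x+ib\one))=\cosh b\,{\rm Re}\,t(x)-i\sinh b\,{\rm Im}\,t(x)-E .
\end{equation}

\begin{lemma}\label{comp}
Let $0\le b<b'\le b+\kappa/\sqrt d$. There is $\delta'\in(0,\kappa)$ such that every connected component of $\mathcal M\cap\Omega(b,2\kappa)$ which meets $\bigcup_{b\le c\le b'}\Omega(c,\delta')$ also meets $\T_b$.
\end{lemma}

\begin{proof}
For a given component, let $J$ be the set of $c\in[b,b']$ such that the component meets $\T_c$. This set is closed. We claim that $J\setminus\{0\}$ is open in $[b,b']$. By \eqref{symb}, for $c>0$ the point $x+ic\one$ lies on $\mathcal M$ if and only if $t(x)=E/\cosh c$. The claim is clear if $E=0$, or if the differential of $t$ at $x$ has real rank $2$. Otherwise $e^{ix_k}=\epsilon_k=\pm1$ for all $k$, and both signs occur because $|E|<d$. Near $x$, the set $\{{\rm Im}\,t=0\}$ is then a hypersurface with tangent space $\sum\epsilon_ky_k=0$. On it, ${\rm Re}\,t$ has a critical point with Hessian $-\sum\epsilon_ky_k^2$. Restricting to three indices with two equal signs and one opposite sign, we see that this Hessian is indefinite. So $t$ takes all real values close to $t(x)$ in any neighbourhood of $x$, and the claim follows.

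Hence either $J$ is empty or $b\in J$. The union of the components with empty $J$ is closed in $\Omega(b,2\kappa)$. It therefore has positive distance from the compact set $\bigcup_{b\le c\le b'}\T_c$.
\end{proof}

Let $\Ho(b,\delta)$ be the Fr\'echet space of all $f$ with $\sum|f(n)|e^{bs(n)+\epsilon|n|}<\infty$ for every $\epsilon<\delta$. The map $f\mapsto\widetilde f$ identifies it with the holomorphic functions on $\Omega(b,\delta)$. Its dual consists of the functions $u=O(e^{bs(n)+\epsilon|n|})$ with some $\epsilon<\delta$. Let $\N_j(b,\delta)$ be the space of solutions of $H_ju=\lambda u$ in this dual.

\begin{lemma}\label{runge}
Let $b,b',\delta'$ be as in Lemma \ref{comp}, and let $f\in\Ho(b,2\kappa)$. Assume that $f$ annihilates $\N_j(b,\delta)$ for some $\delta\in(0,\kappa)$, or that $b=0$ and $f$ annihilates $\N_j(\lambda)$. Then $f$ annihilates $\N_j(b',\delta')$.
\end{lemma}

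\begin{proof}
We first show that $f=(H_j-\lambda)g$ with $\widetilde g$ holomorphic near $\T_b$. On $\Ho(b,\delta)$, the operator $V_j$ is compact by (A-2). The operator $H_0-\lambda$ is injective, and its range, which is defined by vanishing on $\mathcal M$, is closed. By a theorem of L.~Schwartz \cite{Sch}, a compact perturbation of an injective operator with closed range between Fr\'echet spaces has closed range. In the first case, the Hahn--Banach theorem therefore provides $g\in\Ho(b,\delta)$.

In the second case, put $F=(1+V_jR_0(\lambda))^{-1}f$ and $g=R_0(\lambda)F$. Then $F=f-V_jg$ decays exponentially. For $u^0\in\N_0(\lambda)$ we have $[F,u^0]=[f,(1+R_0(\lambda)V_j)^{-1}u^0]=0$. So $\widetilde F=0$ on $M_\lambda$, and $\widetilde g=\widetilde F/(h-\lambda)$ is real analytic.

In both cases $F=f-V_jg$ belongs to $\Ho(b,2\kappa)$, and $\widetilde F=(h-\lambda)\widetilde g$ near $\T_b$. Thus $\widetilde F$ vanishes on every component of $\mathcal M\cap\Omega(b,2\kappa)$ which meets $\T_b$. By Lemma \ref{comp}, $\widetilde g$ extends holomorphically to $\bigcup_{b\le c\le b'}\Omega(c,\delta')$. Hence $g\in\Ho(b',\delta')$, and $[f,u]=[g,(H_j-\lambda)u]=0$ for $u\in\N_j(b',\delta')$.
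\end{proof}

\begin{lemma}\label{Ob}
Assume \eqref{O}. For every $b>0$, there is $\delta\in(0,\kappa)$ such that $[Wu_1,u_2]=0$ for all $u_1\in\N_1(b,\delta)$ and $u_2\in\N_2(-b,\delta)$.
\end{lemma}

\begin{proof}
Suppose that the assertion holds for $b$, and let $b<b'\le b+\kappa/\sqrt d$. For $u_2\in\N_2(-b,\delta)$ we have $Wu_2\in\Ho(b,2\kappa)$. By Lemma \ref{runge}, it annihilates $\N_1(b',\delta')$. Now let $u_1\in\N_1(b',\delta')$. Then $Wu_1\in\Ho(-b',3\kappa)\subset\Ho(-b,2\kappa)$ annihilates $\N_2(-b,\delta)$. By Lemma \ref{runge} for the potential $V_2(-n)$, it annihilates $\N_2(-b',\delta')$. So the assertion holds for $b'$. The same argument, with $b=0$ and the spaces $\N_j(\lambda)$, starts the induction.
\end{proof}

\subsection{Uniqueness at a fixed energy}

\begin{theorem}\label{mainexp}
Let $d\ge3$, and let $V_1,V_2$ satisfy (A-2). If $\mathcal S_1(\lambda)=\mathcal S_2(\lambda)$ for one $\lambda\in(0,d)\setminus(\Z\cup\sigma_p(H_1)\cup\sigma_p(H_2))$, then $V_1=V_2$.
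\end{theorem}

\begin{proof}
By \eqref{symb}, $2|h(x-ib\one)-\lambda|\ge\sinh b\,|t(x)-E/\cosh b|$. Lemma \ref{r} (3) then shows that
$$
\Gamma_b(n)=\int\frac{e^{in\cdot x}\,dx}{h(x-ib\one)-\lambda}=O(e^{-b}),\qquad b\to\infty,
$$
uniformly in $n$. The function $e^{bs(n)}\Gamma_b(n)$ is a fundamental solution of $H_0-\lambda$.

The equation $h(z-ib\one)=\lambda$ reads $t(z)=2Ee^{-b}-e^{-2b}t(-z)$. Let $x^0$ be as in \S4. For large $b$, the solutions near $x^0$ form a holomorphic graph $z=z_b(w)$ over a fixed small polydisc $\mathcal D\subset\C^{d-1}$. We have $|{\rm Im}\,z_b|<\kappa$, and $z_b\to z_\infty$, where $z_\infty$ parametrizes a piece of $\{t(z)=0\}$. Since $t$ has real rank $2$ at $x^0$, the equation $t(x)=E/\cosh b$ has a real solution near $x^0$. Thus $z_b(w_b)$ is real for some $w_b\in\mathcal D$.

For large $b$, the Neumann series solves
$$
v_1=-\Gamma_b*\big(V_1(e^{in\cdot z_b(w)}+v_1)\big)
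$$
in $\ell^\infty$. The solution is holomorphic in $w\in\mathcal D$, and $\|v_1\|_\infty=O(e^{-b})$. Together with its reflected version for $V_2$, this gives solutions
$$
u_1=e^{bs(n)}\big(e^{in\cdot z_b(w)}+v_1\big),\qquad u_2=e^{-bs(n)}\big(e^{-in\cdot z_b(w')}+v_2\big)
$$
of $H_ju_j=\lambda u_j$. The function $[Wu_1,u_2]$ is holomorphic on $\mathcal D\times\mathcal D$. By Lemmas \ref{orth} and \ref{Ob}, it vanishes near $(w_b,w_b)$, hence identically. Letting $b\to\infty$, we obtain
$$
\widetilde W(z_\infty(w')-z_\infty(w))=0,\qquad w,w'\in\mathcal D .
$$
The hypersurface $\{t=0\}$ has the normal $(e^{iz_1},\dots,e^{iz_d})$. Two normals are parallel only if the points differ by a multiple of $\one$. Since $d-1\ge2$, there are $w,w'$ at which the tangent spaces are different, and there the map $(w,w')\mapsto z_\infty(w')-z_\infty(w)$ is a submersion. So $\widetilde W$ vanishes on a non-empty open subset of $\Omega(0,4\kappa)$, and $W=0$.
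\end{proof}

\end{document}
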